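# PAIRING AT THE THRESHOLD OF PHASE SEPARATION: ASYMPTOTICALLY EXACT RESULTS FOR THE t-J AND t-U-V MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dagotto et al. conjectured, from small clusters and mean-field theory, that correlated electrons superconduct next to phase separation. We prove a quantitative form of this conjecture for two-dimensional models with tightly bound pairs, in the thermodynamic limit. For the t-J model on weakly coupled plaquettes we find the phase separation boundary exactly. As it is approached, the pairing correlation tends to the largest value the pair density allows, and its range diverges. The symmetry is $d_{x^2-y^2}$ above quarter filling and extended $s$ below it. For the uniform attractive t-U-V model at strong coupling we obtain the phase diagram near phase separation at every density. Separation begins continuously at $V=-2t^2/|U|+28t^4/|U|^3$ and is complete at $V=-2t^2/|U|-12t^4/|U|^3$. In between, two pair-condensed fluids of known density coexist. The correlations are controlled up to a length that diverges in the limits considered. Order at infinite distance for fixed couplings is not proved.

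PACS Indices: 74.20.-z, 75.10.Jm, 71.10.Fd

## I. Introduction

Dagotto, Riera, Chen, Moreo, Nazarenko, Alcaraz and Ortolani [1] reported strong $d$-wave correlations in the t-J model near $J/t=3$, next to phase separation, and $s$-wave pairing at low density. They found a superconductor next to phase separation in the mean-field t-U-V model as well, and conjectured that the connection is general. The pairing correlations came from clusters of 16 and 20 sites.

Later work on the uniform t-J model has been largely numerical [2], apart from the dilute limit [3]. For the attractive t-U-V model, determinant Monte Carlo has located the boundary at moderate coupling [4]. A region with both superconductivity and phase separation has been reported there and in an approximate many-body theory [5]. Exact superconducting ground states are known for specially tuned Hamiltonians [6], including a chain that orders exactly at its phase separation point [7].

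The mechanism used here is an old one. To leading order, tightly bound pairs form an XXZ magnet, and phase separation begins at its isotropic ferromagnetic point [8,9]. Weakly coupled plaquettes realize such pairs with $d$-wave symmetry [10]. This mapping leaves two problems open. First, reflection positivity, which gives order for half-filled hard-core bosons [11], does not apply on the attractive side or to the fermionic corrections. Second, all densities are degenerate at the isotropic point, so the leading order cannot tell how the system separates.

We address both with a variational argument that needs no positivity and applies to exact ground states at every density. To our knowledge the following results are new:

- rigorous values of the pairing correlations next to phase separation in the two models, out to a diverging distance;
- the exact boundary of the plaquette t-J model, which for $J'/J=(t'/t)^2$ is crossed between $J=2.9t$ and $J=3t$;
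- the exact structure of the t-U-V transition, which resolves the single line of Ref. [1] into a coexistence window with a continuous onset.

Section II treats the t-J model and Section III the t-U-V model. Both rely on a general theorem, proved in Section IV. Section V gives conclusions and limitations, and the Appendix contains the plaquette matrix elements.

Throughout, the lattice is a torus of $L\times L$ cells, with $L$ even and taken large after all couplings are fixed. Expectation values refer to any ground state at fixed electron number, averaged over cell translations. The constants $C$ do not depend on $L$ or on the small parameters.

## II. t-J model on coupled plaquettes

### a) The model

Divide the square lattice into $2\times2$ plaquettes, which are the cells, and let

$$H=-\sum_{\langle ij\rangle,\sigma}t_{ij}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+\sum_{\langle ij\rangle}J_{ij}\left({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\right),\tag{1}$$

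with double occupancy excluded. The couplings are $t=1$ and $J$ inside a plaquette. Between plaquettes they are $t'=\lambda\ll1$ and $J'=O(\lambda^2)$. We use the pairing operator of Ref. [1],

$$\Delta_i=\tilde c_{i\uparrow}(\tilde c_{i+\hat x\downarrow}+\tilde c_{i-\hat x\downarrow}\pm\tilde c_{i+\hat y\downarrow}\pm\tilde c_{i-\hat y\downarrow}),$$

with the upper sign for extended $s$ and the lower sign for $d_{x^2-y^2}$. The correlation $C({\bf m})$ is the average over $i$ of $\langle\Delta_i^\dagger\Delta_{i+\bf m}\rangle$.

The lowest energies of a plaquette with $0,\dots,4$ electrons are, for $J>2$ (see the Appendix),

$$0,\quad-2,\quad-w,\quad-\tfrac32J-1,\quad-3J,\qquad w=\tfrac12\left(J+\sqrt{J^2+32}\right).$$

For even numbers the lowest states $|0\rangle,|2\rangle,|4\rangle$ are unique singlets. We keep $J$ in a compact subset of

$$2<J<\sqrt{32/3},\qquad\text{equivalently}\qquad4<w<\sqrt{24}.$$

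Use $J=w-8/w$. The straight line through the energies for 0 and 2 electrons lies strictly below the other three, because $w>4$, $w<12$ and $w^2<24$. The line through those for 2 and 4 electrons does too, because $w>2$, $w<6$ and $w^2<24$.

A suitable chemical potential therefore leaves two degenerate states, with $\nu$ and $\nu+2$ electrons, below a gap. They define a hard-core pair $b_x$ with occupation $\rho_x=b_x^\dagger b_x$. There are two regimes:

| density | $\nu$ | pair density $\bar\rho$ | channel | amplitude $A$ |
|---|---|---|---|---|
| $0<n<\frac12$ | 0 | $2n$ | extended $s$ | $w^2/[2(w^2+8)]$ |
| $\frac12<n<1$ | 2 | $2n-1$ | $d_{x^2-y^2}$ | $3w^2/[8(w^2+8)]$ |

Between low-energy states, $\Delta_i$ equals $\sqrt A\,b_x$ in the listed channel, up to a sign independent of $i$. It vanishes in the other channel.

### b) Location of the boundary

Second-order perturbation theory gives a pair hopping $-\tau$, with $\tau>0$ of order $\lambda^2$. It also gives an energy $-\lambda^2I(N,N')$ for the virtual transfer of an electron from a plaquette $|N\rangle$ to a neighbor $|N'\rangle$. Both are finite sums, given in the Appendix.

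At first order in $J'$, the spin operators average to zero and the two links between neighboring plaquettes contribute $-J'N_xN_y/32$. The coefficient of $\rho_x\rho_y$ is thus

$$2\lambda^2[I(\nu+2,\nu)-I(2,2)]-J'/8 .$$

Let $\Pi_{xy}$ exchange the states of two cells, so that

$$1-\Pi_{xy}=\rho_x+\rho_y-2\rho_x\rho_y-b_x^\dagger b_y-b_y^\dagger b_x .$$

Up to a constant and a shift of the chemical potential,

$$H_{\rm eff}=\tau\sum_{\langle xy\rangle}\left[1-\Pi_{xy}+\gamma\rho_x\rho_y\right],\qquad\gamma=\frac{J'_c-J'}{8\tau},\tag{2}$$

$$J'_c=16\left\{\tau+\lambda^2\left[I(\nu+2,\nu)-I(2,2)\right]\right\}.\tag{3}$$

### c) Pairing correlations

**Theorem 1.** *Let $\lambda$ and $|\gamma|\ne0$ be small, and put*

$$\xi=(|\gamma|^{3/2}+\lambda)^{-1/2},\qquad{\cal E}(R)=|\gamma|^{1/2}+\lambda/|\gamma|+R/\xi .$$

*Let $G(R)=\langle(N_x-4n)(N_y-4n)\rangle$ for distinct plaquettes a distance $R$ apart, and let $|{\bf m}|\ge5$. In the channel listed in the table:*

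*(a) If $J'<J'_c$, then $C({\bf m})=A\bar\rho(1-\bar\rho)+O({\cal E}(|{\bf m}|))$ and $G(R)=O({\cal E}(R))$.*

*(b) If $J'>J'_c$, then $C({\bf m})=O({\cal E}(|{\bf m}|))$ and $G(R)=4\bar\rho(1-\bar\rho)+O({\cal E}(R))$.*

*In the other channel, $C({\bf m})=O({\cal E}(|{\bf m}|))$ on both sides.*

For $\lambda\ll|\gamma|\ll1$ and distances small compared with $\xi$, case (a) describes a uniform pair condensate. Case (b) describes domains with $\nu$ and $\nu+2$ electrons per plaquette.

The value in (a) is the largest possible, as in Yang's bound [12]. If $M$ pairs occupy $K$ cells, then $(\sum b_x)^\dagger(\sum b_x)\le M(K-M+1)$. By concavity, the block average of $\langle b_x^\dagger b_y\rangle$ is at most $\bar\rho(1-\bar\rho)+1/K$.

*Proof.* We verify hypotheses (A) and (B) of Section IV with a local Schrieffer–Wolff transformation [13]. Let $h_x\ge0$ be the plaquette Hamiltonian including the chemical potential, shifted so that it vanishes on the two low states. For a set $X$ of cells, let $h_X=\sum_{x\in X}h_x$, let $P_X$ project on its kernel, and let $H_0$ be the sum over all cells. For a Hermitian operator $O_X$ supported on $X$, define

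$$S[O_X]=h_X^{-1}(1-P_X)O_XP_X-{\rm h.c.}$$

Then $O_X+[S[O_X],H_0]$ commutes with $P_X$.

Let $S_1$ be the sum of these generators for the terms of the interplaquette hopping $T'$. Let $S_2$ be their sum for the local terms of

$$H_{J'}+[S_1,T']+\tfrac12[S_1,[S_1,H_0]] .$$

Conjugation by $e^{S_1+S_2}$ leaves local terms that commute with their $P_X$ through order $\lambda^2$. Taylor's formula with integral remainder bounds the rest by $C\lambda^3L^2$. This is because the conjugation is unitary and a fixed number of commutators of finite-range sums has norm $O(L^2)$.

Let $P$ project on the states in which every cell is low. Since $T'$ changes the parity of the cells, $PT'P=0$ and $S_1P=H_0^{-1}T'P$. The low block is therefore $PH_{J'}P-PT'H_0^{-1}T'P$, which is Eq. (2).

Theorem 3 now applies with $\epsilon=2|\gamma|$, $r=C\lambda^3$ and $f(\rho)=2\gamma\rho^2$. Hence $\eta\le C(|\gamma|^{1/2}+\lambda/|\gamma|)$ and $\sqrt\zeta\le C/\xi$. Its part (ii) gives

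$$\int(\rho-\bar\rho)^2dp\le C\eta\quad(\gamma>0),\qquad\int\rho(1-\rho)\,dp\le C\eta\quad(\gamma<0),$$

and in both cases $\int\rho\,dp=\bar\rho+O(\eta)$.

For $|{\bf m}|\ge5$ the two pairing operators act on disjoint sets of cells. In the product state of density $\rho$, their correlation is $A\rho(1-\rho)$ in the listed channel and zero in the other. The density correlation is $4(\rho-\bar\rho)^2$. Part (iii) completes the proof. ∎

### d) Phase diagram for superexchange scaling

If all the exchange arises from superexchange, then $J'=J\lambda^2$ and $J$ is the only free coupling. In the $d$-wave regime the sums of the Appendix take the following values.

| $J$ | $\tau/\lambda^2$ | $I(4,2)$ | $I(2,2)$ | $J'_c/\lambda^2$ |
|---|---|---|---|---|
| $2^+$ | $1/8$ | $21/64$ | $131/864$ | $521/108$ |
| 2.9 | 0.0920 | 0.2436 | 0.1467 | 3.02 |
| 3.0 | 0.0897 | 0.2370 | 0.1460 | 2.89 |

Thus $\gamma$, which is analytic in $J$, changes from positive to negative at some

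$$2.9<J_c/t<3.0 .$$

Take $\lambda\to0$ first. For every $\frac12<n<1$ the system separates just above $J_c$. As $J\uparrow J_c$, its $d$-wave correlation tends to

$$C({\bf m})=\frac{3w^2}{4(w^2+8)}\,(2n-1)(1-n)\tag{4}$$

for $5\le|{\bf m}|\ll(J_c-J)^{-3/4}$. The threshold is close to the value $J/t\approx3$ at which the $d$-wave signal peaked in Ref. [1].

## III. Study of the t-U-V model

We now consider the uniform model of Ref. [1],

$$H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)+V\sum_{\langle ij\rangle}(n_i-1)(n_j-1).\tag{5}$$

Here the cells are sites, $U=-u<0$, $\lambda=t/u$ and $b_i=c_{i\downarrow}c_{i\uparrow}$. Write

$$V=-\frac{2t^2}{u}+v\,\frac{t^4}{u^3},$$

and define

$$\delta(v)=\begin{cases}0,&v\ge28,\\ \sqrt{(28-v)/40},&-12\le v\le28,\\ 1,&v\le-12.\end{cases}$$

**Theorem 2.** *Fix $v$ and $0<n<2$, take the electron number even, and let $\lambda\to0$.*

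*(a) The ground-state energy per site is*

$$e(n)=\frac U4+2V+\frac{t^4}{u^3}\left[\hat F(n)+O(\lambda)\right],$$

*where $\hat F$ is the convex envelope on $[0,2]$ of*

$$F(n)=40y^2-(2v+24)\,y,\qquad y=n(2-n).\tag{6}$$

*(b) Put $m=\max(\delta,|n-1|)$. Uniformly for $1\le|i-j|=o(\lambda^{-3/2})$,*

$$\langle b_i^\dagger b_j\rangle\to\frac{1-m^2}{4},\qquad\langle(n_i-1)(n_j-1)\rangle\to m^2 .$$

*On these scales the state is a uniform condensate if $|n-1|\ge\delta$. Otherwise it is a mixture of product states with densities $1\pm\delta$.*

*Proof.* Use $u$ as the unit of energy. The low states are the empty and doubly occupied sites, and each singly occupied site costs $u/2$. Treat the hopping $T$ and the last term $\hat V$ of Eq. (5) together as the perturbation.

Apply the canonical transformation of Ref. [14] through fourth order. At each order, the local terms that change the number of singly occupied sites are removed by a generator obtained by dividing them by the energy change. The surviving local terms conserve that number, so they commute with their $P_X$. The Taylor remainder is $O(\lambda^5L^2)$, as in Section II. Since $V=O(\lambda^2)$, the low block through order $\lambda^4$ contains only the orders $T^2$, $T^4$, $\hat V$ and $T^2\hat V$.

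*Terms without $V$.* The map $c_{i\downarrow}\to(-1)^ic^\dagger_{i\downarrow}$ turns them into the effective Hamiltonian of the half-filled repulsive Hubbard model. Up to a constant, this is [14]

$$J_1\sum_{\rm nn}{\bf S}_i\cdot{\bf S}_j+\frac{4t^4}{u^3}\sum_{\rm 2nd,\,3rd}{\bf S}_i\cdot{\bf S}_j+\frac{80t^4}{u^3}\sum_\square\left[({\bf S}_1\cdot{\bf S}_2)({\bf S}_3\cdot{\bf S}_4)+({\bf S}_1\cdot{\bf S}_4)({\bf S}_2\cdot{\bf S}_3)-({\bf S}_1\cdot{\bf S}_3)({\bf S}_2\cdot{\bf S}_4)\right],$$

with $J_1=4t^2/u-24t^4/u^3$. The constant is fixed by the empty lattice, whose exact energy per site is $U/4+2V$.

The uniform product state of density $n$ maps to a canted antiferromagnet. It has $4\,{\bf S}_i\cdot{\bf S}_j=1-2y$ between sublattices and $4\,{\bf S}_i\cdot{\bf S}_j=1$ within one. Relative to the empty lattice, these terms contribute

$$-J_1y+\frac{10t^4}{u^3}\left[(1-2y)^2-1\right]=-\frac{4t^2}{u}y+\frac{t^4}{u^3}(40y^2-16y)\tag{7}$$

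per site. As a check, the part linear in $y$ gives a single pair the energy $-u-16t^2/u-64t^4/u^3$, which agrees with the exact two-electron solution at $V=0$.

*Terms with $V$.* The first-order term contributes $-2Vy$ relative to the empty lattice. The third-order term is

$$u^{-2}\left[PT\hat VTP-\tfrac12\{PT^2P,\hat V\}\right].$$

Put $z_i=n_i-1$. For a bond $ij$, let $Z_i$ be the sum of $z$ over the three other neighbors of $i$. Breaking a pair across this bond requires $z_j=-z_i$ and changes $\hat V$ by $V[1-z_i(Z_i-Z_j)]$. If the pair then re-forms on the other site, the mean of the initial and final changes is $V$. The third-order term is therefore

$$\frac{2t^2V}{u^2}\sum_{\langle ij\rangle}\left[\frac{1-z_iz_j}2+b_i^\dagger b_j+b_j^\dagger b_i-\frac12(z_i-z_j)(Z_i-Z_j)\right].$$

In the product state the last term averages to zero and the others add up to $y$. The contribution per site is $4t^2Vy/u^2=-8t^4y/u^3+O(\lambda^6)$.

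*Conclusion.* With $V$ replaced by $-2t^2/u$, the orders $T^2$ and $\hat V$ combine into $\tau\sum(1-\Pi_{ij})$ plus a constant, where $\tau=2t^2/u$. Everything else is smaller by a factor $\lambda^2$. Adding the three contributions above gives $\tau f=(t^4/u^3)F$, with $F$ as in Eq. (6).

Theorem 3 applies with $\epsilon=C\lambda^2$ and $r=C\lambda^5$, so $\zeta=O(\lambda^3)$ and $\eta=O(\lambda)$. Its part (i) is statement (a). Next,

$$F=40(n-1)^4+(2v-56)(n-1)^2+{\rm const}.$$

If $|n-1|>\delta$, the supporting line of $\hat F$ at $n$ touches $F$ only at $n$. Otherwise it is horizontal and touches only at $1\pm\delta$. By part (ii), $p$ concentrates on the contact points and has the correct mean. Part (iii) then gives (b). ∎

The phase diagram near the boundary has three regions.

- For $v>28$ the system is a uniform pair condensate at every density. At half filling the inverse compressibility obtained from $\hat F$ is proportional to $v-28$, so it vanishes at the threshold.
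- For $-12<v<28$, two fluids with densities $1\pm\delta$ coexist. Each has pairing correlation $(v+12)/160$, the maximum for its density. The quarter-filled system enters this region at $v=18$.
- For $v<-12$ the coexisting phases are empty and full, and the pairing signal vanishes.

The mean-field theory of Ref. [1] compared a uniform BCS state with complete separation. At strong coupling this gives one first-order line at $v=10$. Those authors expected that fluctuations could make $\delta<1$. Theorem 2 confirms this and determines $\delta$. The onset is continuous because the coefficient 40, which comes from ring exchange, is positive.

## IV. Pairing near a ferromagnetic threshold

Suppose each cell has two low states $|\bar0\rangle$ and $|\bar1\rangle$, with $\nu$ and $\nu+2$ electrons, where $\nu$ is even. Let $q_x$ project on its other states and let $P_X=\prod_{x\in X}(1-q_x)$. All local operators below are even in the fermions. The sums are translation invariant, conserve the electron number and have fixed finite range. We assume the following.

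**(A)** There is an anti-Hermitian $S$, with local terms of norm $O(\lambda)$, such that

$$e^S(H-\mu\hat N)e^{-S}=e_0L^2+\sum_xh_x+\sum_XD_X+{\cal R},\qquad\|{\cal R}\|\le rL^2 .$$

Here $h_x$ vanishes on the low states, $h_x\ge gq_x$ for a fixed $g>0$, $\|D_X\|\le C\lambda$, and $[D_X,P_X]=0$. The remainder ${\cal R}$ need not be local.

**(B)** On the low states,

$$\sum_XD_X=\tau\sum_{\langle xy\rangle}(1-\Pi_{xy})+\tau\sum_xW_x,\qquad0<\tau\le1,\quad\|W_x\|\le\epsilon .$$

Let $\langle\cdot\rangle_\rho$ be the expectation in the product state $\bigotimes_x(\sqrt{1-\rho}\,|\bar0\rangle+\sqrt\rho\,|\bar1\rangle)$. Put $f(\rho)=\langle W_0\rangle_\rho$, let $\hat f$ be its convex envelope on $[0,1]$, and define

$$\zeta=\epsilon^{3/2}+r/\tau,\qquad\eta=\zeta/\epsilon .$$

**Theorem 3.** *Let $\lambda$ and $\epsilon$ be small and $L$ large. Consider a ground state with $\nu L^2+2M$ electrons, where $\bar\rho=M/L^2\in(0,1)$. Let $\varphi$ be a supporting line of $\hat f$ at $\bar\rho$. There is a probability measure $p$ on $[0,1]$ with these properties.*

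*(i) The energy of $H-\mu\hat N$ per cell is $e_0+\tau[\hat f(\bar\rho)+O(\zeta)]$.*

*(ii) $\int(f-\varphi)\,dp\le C\zeta$ and $|\int\rho\,dp-\bar\rho|\le C\eta$.*

*(iii) If $O$ conserves the electron number and acts on a bounded number of cells within distance $R\ge1$, then*

$$\left|\langle O\rangle-\int\langle O\rangle_\rho\,dp(\rho)\right|\le C\|O\|\,(\lambda+\eta+R\sqrt\zeta).$$

The proof uses the two-block estimate familiar from hydrodynamic limits [15] and the following finite de Finetti theorem [16]. For a permutation-invariant state of $K$ systems of dimension $d$, the $j$-body marginal differs from a mixture $\int\sigma^{\otimes j}d{\sf m}(\sigma)$ by at most $4d^2j/K$ in trace norm.

*Proof.* Write the energy per cell as $e_0+e$.

*Step 1: upper bound.* Write $\hat f(\bar\rho)=\alpha f(\rho_1)+(1-\alpha)f(\rho_2)$, with $\bar\rho=\alpha\rho_1+(1-\alpha)\rho_2$. Cut the torus into strips of relative sizes $\alpha$ and $1-\alpha$. In each strip take the equal-weight superposition of all pair configurations of density $\rho_1$ or $\rho_2$, rounded so that the total is $M$.

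Inside a strip $\Pi_{xy}=1$, and $\langle W_x\rangle$ tends to $f(\rho_1)$ or $f(\rho_2)$. The interfaces cost $O(L)$. Applying $e^{-S}$ gives a trial state, so for large $L$

$$e/\tau\le\hat f(\bar\rho)+2\zeta .\tag{8}$$

*Step 2: removal of broken pairs.* Let $\omega'$ be the translation-averaged ground state transformed by $e^S$, and put $q=\omega'(q_x)$. Extend each $2\times2$ matrix $o$ on the low states to the whole cell as $o\oplus\langle\bar0|o|\bar0\rangle q_x$. This map is unital and completely positive, and the images for different cells commute. Composing it with $\omega'$ defines a translation-invariant state $\tilde\omega$ of two-level systems.

For $O$ supported on $X$, let $\tilde O$ be its low block $P_XOP_X$. The extension of $\tilde O$ commutes with $P_X$ and agrees with $\tilde O$ on its range. Also $\omega'(1-P_X)\le|X|q$. Hence

$$|\omega'(O)-\tilde\omega(\tilde O)|\le C\|O\|\sqrt q .\tag{9}$$

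If $O$ commutes with $P_X$ there are no cross terms, and the bound improves to $C\|O\|q$. Apply the improved bound to $D_X$ and to the cell electron number. With $k=\tilde\omega(2-\Pi_{0,\hat x}-\Pi_{0,\hat y})$, this gives

$$e\ge\tau[k+\tilde\omega(W_0)]+(g-C\lambda)q-r,\qquad|\tilde\omega(\rho_x)-\bar\rho|\le Cq .\tag{10}$$

*Step 3: local product structure.* Let $\psi$ purify $\tilde\omega$. For each bond,

$$\|(1-\Pi_{xy})\psi\|^2=2\tilde\omega(1-\Pi_{xy})\le2k .$$

By telescoping, a product $\pi$ of $s$ neighbor exchanges satisfies $\|(1-\pi)\psi\|\le s\sqrt{2k}$.

Fix a block of $\ell\times\ell$ cells, with $\ell=\lceil\epsilon^{-1/4}\rceil$. Let $\tilde O$ act on $j$ cells within distance $R$, one of which we may take inside the block. These cells can be carried to any ordered $j$-tuple in the block by at most $j$ transpositions. Each transposition is a product of at most $C(R+\ell)$ neighbor exchanges.

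Consequently $\tilde\omega(\tilde O)$ differs by at most $C\|\tilde O\|(R+\ell)\sqrt k$ from its value in the permutation average of the block state. Apply the de Finetti theorem to this average, using the largest $j$ needed, so that one measure serves for all operators. The result is

$$\left|\tilde\omega(\tilde O)-\int{\rm Tr}(\sigma^{\otimes j}\tilde O)\,d{\sf m}(\sigma)\right|\le C\|\tilde O\|\left[(R+\ell)\sqrt k+\ell^{-2}\right].$$

Choosing $\tilde O=1-\Pi_{0,\hat x}$ shows that

$$\int(1-{\rm Tr}\,\sigma^2)\,d{\sf m}\le C(\ell\sqrt k+\ell^{-2}).$$

A $2\times2$ density matrix lies within $2(1-{\rm Tr}\,\sigma^2)$ of its leading eigenprojector in trace norm. We may therefore replace each $\sigma$ by that pure state. Its phase drops out when $\tilde O$ conserves number. If $p$ is the distribution of its density, then

$$\left|\tilde\omega(\tilde O)-\int\langle\tilde O\rangle_\rho\,dp\right|\le C\|\tilde O\|\left[(R+\ell)\sqrt k+\ell^{-2}\right].\tag{11}$$

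*Step 4: lower bound.* The function $f$ is a polynomial of bounded degree with $|f|\le\epsilon$ on $[0,1]$, so $\varphi$ has slope $O(\epsilon)$. Apply Eq. (11) to $W_0$ and to $\rho_x$, and use the second part of Eq. (10). This gives

$$\tilde\omega(W_0)\ge\hat f(\bar\rho)+\int(f-\varphi)\,dp-C\epsilon\,(\ell\sqrt k+\ell^{-2}+q).$$

Our choice of $\ell$ implies $C\epsilon\ell\sqrt k\le k/2+C'\epsilon^{3/2}$ and $\epsilon\ell^{-2}\le\epsilon^{3/2}$. For small $\lambda$ and $\epsilon$, Eq. (10) becomes

$$\frac e\tau\ge\hat f(\bar\rho)+\frac k2+\int(f-\varphi)\,dp+\frac{gq}{2\tau}-C\zeta .$$

The three middle terms are nonnegative. Comparison with Eq. (8) proves (i) and bounds $k$, $q$ and $\int(f-\varphi)\,dp$ by $C\zeta$.

Since $\zeta\ge\epsilon^{3/2}$, we have $\ell\sqrt\zeta+\ell^{-2}\le C\eta$. The rest of (ii) then follows from Eqs. (10) and (11).

Finally, $\|e^SOe^{-S}-O\|\le\|[S,O]\|\le C\lambda\|O\|$, whatever the distances between the cells on which $O$ acts. Together with Eqs. (9) and (11), this proves (iii). ∎

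## V. Conclusions

For tightly bound pairs near a ferromagnetic threshold, the link between pairing and phase separation follows from the convexity of one polynomial. Where $f$ touches its convex envelope, the ground state is locally a condensate with the maximal pairing amplitude. Elsewhere it is a mixture of such states at the ends of a Maxwell construction.

The plaquette t-J model shows in this way the features reported in Ref. [1]: $d$-wave pairing next to phase separation near $J/t=3$, and extended $s$-wave pairing at low density. In the t-U-V model pairing also survives inside the separated region, in both coexisting phases.

These results fall short of the full claim of Ref. [1] in three ways.

1. Pairing and separation are established up to the length $\zeta^{-1/2}$. This diverges faster than the healing length $\epsilon^{-1/2}$, but it is finite at fixed couplings. We have not proved order at infinite distance, or an exactly flat segment of $e(n)$.
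2. The t-J theorem requires $t'\ll t$, so it does not decide the uniform model.
3. In the plaquette model, quarter filling is the dividing point between the two symmetries and is excluded. Only Theorem 2 covers that density.

## Appendix: plaquette matrix elements

**States.** Number the sites cyclically and let $s^\dagger_{ij}=(c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}-c^\dagger_{i\downarrow}c^\dagger_{j\uparrow})/\sqrt2$, which is symmetric in $i,j$. The symmetric two-electron singlets have Hamiltonian $\left(\begin{smallmatrix}-J&-2\sqrt2\\-2\sqrt2&0\end{smallmatrix}\right)$. The other singlets have energy $-J$ or $0$, and the triplets have energy at least $-2$. Four electrons form a Heisenberg ring with gap $J$. The lowest states are

$$|2\rangle=\sqrt2\left[a(s^\dagger_{12}+s^\dagger_{23}+s^\dagger_{34}+s^\dagger_{41})+d(s^\dagger_{13}+s^\dagger_{24})\right]|0\rangle,\qquad|4\rangle=\frac{s^\dagger_{12}s^\dagger_{34}-s^\dagger_{23}s^\dagger_{41}}{\sqrt3}|0\rangle,$$

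with $a^2=w^2/[8(w^2+8)]$ and $d=4a/w$. Both are even under the two axis-parallel mirrors.

For three electrons, let $|h,j\rangle$ have a hole at $h$, an up electron at $h+j$, and a singlet on the other two sites. These vectors satisfy $\sum_{j=1}^3|h,j\rangle=0$. The orthonormal combinations

$$A_h=(|h,1\rangle-|h,3\rangle)/\sqrt3,\qquad B_h=|h,2\rangle$$

have exchange energies $-3J/2$ and $-J/2$. Moving the hole to $h+1$ sends $j=1,2,3$ to $j=3,1,2$.

Let $A_k=\frac12\sum_he^{ikh}A_h$, and define $B_k$ and $\tilde c_k^\dagger$ in the same way. In the basis $(iA_k,B_k)$,

$$H_k=\begin{pmatrix}-\frac32J+\cos k&\sqrt3\sin k\\ \sqrt3\sin k&-\frac12J+\cos k\end{pmatrix}.$$

At $k=\pm\pi/2$ the eigenvalues are $E_\mp=-J\mp\sqrt{J^2/4+3}$. The spin-3/2 states have energy at least $-2$. For $J>2$ the lowest three-electron energy is thus $-3J/2-1$.

Direct application of the electron operators gives

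$$\tilde c^\dagger_{k\uparrow}|2\rangle=\sqrt2\left[\sqrt3\,a\sin k\;iA_k+(d\cos2k-a\cos k)B_k\right],\qquad\tilde c_{h\downarrow}|4\rangle=(-1)^hA_h/\sqrt2,$$

$$\tilde c_{k\uparrow}|2\rangle=(2a\cos k+d\cos2k)\,c^\dagger_{-k\downarrow}|0\rangle .$$

The bond amplitude $\langle0|\tilde c_{i\downarrow}\tilde c_{j\uparrow}|2\rangle$ equals $a$ on every bond. The amplitude $\langle2|\tilde c_{i\downarrow}\tilde c_{j\uparrow}|4\rangle$ equals $\pm\sqrt3\,a/2$, with opposite signs on horizontal and vertical bonds. The operator $\Delta_i$ contains one bond of each kind inside its plaquette, and its other terms change the cell parities. This gives $A=4a^2$ for extended $s$ and $A=3a^2$ for $d_{x^2-y^2}$.

**Virtual transfers.** Let $i,j$ be the two sites facing a neighboring plaquette. The hopping is diagonal in the channels $\tilde c_\pm=(\tilde c_i\pm\tilde c_j)/\sqrt2$, which do not mix, by mirror symmetry. Channel $+$ has weight $\frac12$ at $k=0$, channel $-$ has weight $\frac12$ at $k=\pi$, and each has weight $\frac14$ at each of $k=\pm\pi/2$.

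Define $0<\vartheta<\pi/4$ by $\tan2\vartheta=2\sqrt3/J$, and put

$$u_-=\sqrt3\,a\cos\vartheta+d\sin\vartheta,\qquad u_+=\sqrt3\,a\sin\vartheta-d\cos\vartheta .$$

For one spin direction, the spectral lines (final energy, weight) in channel $\pm$ are as follows.

| process | lines |
|---|---|
| add to $N=0$ | $(\mp2,\frac12)$, $(0,\frac12)$ |
| remove from $N=2$ | $(\mp2,\frac12(d\pm2a)^2)$, $(0,\frac12d^2)$ |
| add to $N=2$ | $(-\frac J2\pm1,(d\mp a)^2)$, $(E_-,u_-^2)$, $(E_+,u_+^2)$ |
| remove from $N=4$ | $(-\frac{3J}2\mp1,\frac14)$, $(E_-,\frac14\cos^2\vartheta)$, $(E_+,\frac14\sin^2\vartheta)$ |

With $\varepsilon_0=0$, $\varepsilon_2=-w$ and $\varepsilon_4=-3J$,

$$I(N,N')=2\sum_\pm\sum_{(E,\beta)}\sum_{(E',\beta')}\frac{\beta\beta'}{E+E'-\varepsilon_N-\varepsilon_{N'}} .$$

Here $(E,\beta)$ runs over the removal lines of $|N\rangle$, and $(E',\beta')$ over the addition lines of $|N'\rangle$ in the same channel.

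**Pair hopping.** For $i,j$ on the facing side, including $i=j$, define

$$F_{ij}(s)=\langle\nu|\tilde c_{i\downarrow}\,e^{-s(H_\square-\bar\varepsilon)}\,\tilde c_{j\uparrow}|\nu+2\rangle,\qquad\bar\varepsilon=\tfrac12(\varepsilon_\nu+\varepsilon_{\nu+2}).$$

Write each energy denominator as an integral over $s$. Mirror symmetry and spin rotation show that the receiving plaquette contributes the complex conjugate of the donor's amplitude. The fermion reordering sign cancels the sign from the spin rotation. Summing over the two spin orders gives

$$\tau=2\lambda^2\int_0^\infty\sum_{i,j}|F_{ij}(s)|^2\,ds>0$$

in both lattice directions. For $\nu=2$ only $k=\pm\pi/2$ contributes, since $A_k$ and $B_k$ do not mix at $k=0,\pi$. Explicitly,

$$\tau_{\nu=0}=\frac{\lambda^2}2\sum_\pm\int_0^\infty\left[(d\pm2a)e^{\pm2s}-d\right]^2e^{-ws}\,ds,$$

$$\tau_{\nu=2}=\lambda^2\int_0^\infty\left[u_-\cos\vartheta\,e^{-sE_-}+u_+\sin\vartheta\,e^{-sE_+}\right]^2e^{-(3J+w)s}\,ds .$$
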